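\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\d{\partial}
\def\hh{\mathfrak{h}}
\def\T{\mathcal{T}}
\def\E{\mathcal{E}}
\def\PP{\mathcal{P}}
\def\MM{\mathcal{M}}
\def\DD{\mathcal{D}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\begin{center}
{\LARGE\bf Motion and charge of spinning bodies\\[2mm] in a Kaluza-Klein scheme\\}
\vspace*{2cm}
{\bf Abstract}
\end{center}

We derive the motion of a charged spinning test body at every multipole order, with a bound on the remainder, in a Kaluza-Klein space-time with any compact gauge group and non-constant scalar fields. We then determine the range of the charge-mass ratio in the full non-linear 5-dimensional theory. For a regular stationary body, the null energy condition forces the mass $m$, the charge $q$ and the pressure $\Theta$ along the circle to obey $m-2qv+\Theta v^2\ge0$ for all $|v|\le1$. Every triple obeying the strict inequality occurs, with arbitrary spin and magnetic moment. Hence $q/m$ is unbounded, but a large ratio requires a large scalar charge, and two copies of a body never repel at leading order. Without scalar charge the sharp bound is $|q|\le m/4$.
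\end{titlepage}

\section{Kaluza-Klein model with a compact gauge group}

We consider a Kaluza-Klein (KK) space-time with metric
\beq
J=g_{\mu\nu}dx^\mu dx^\nu+\phi_{ab}\,\omega^a\omega^b
\label{metric}
\eeq
under the following hypotheses: i) the manifold is a principal bundle over a 4D space-time, with a compact Lie group whose structure constants are $C^c_{ab}$; ii) $\omega$ is a connection, with potential $A^a_\mu$, curvature $F^a_{\mu\nu}$ and covariant derivative $D_\mu$; iii) $J$ is invariant under the group and $\phi_{ab}$ is positive definite. The scalars $\phi_{ab}$ need not be constant. The signature is mostly plus, $c=1$, and $[\nabla_\mu,\nabla_\nu]\xi_\rho=R_{\mu\nu\rho\sigma}\xi^\sigma$. In the 5D model $\omega=dy+A$ and $\phi=J_{55}$, and a momentum $q$ along the circle is an electric charge $e=\sqrt{4G}\,q$.

\paragraph{The problems of motion and of charge}
A timelike 5D geodesic has $|q|<m$, which excludes all known charged particles. Cianfrani, Lacquaniti and Montani \cite{CLM} observed that no such bound appears if one expands a conserved, $y$-independent matter tensor around a 4D world line. They did this at monopole order, and the scalar field was included in \cite{LM}. At dipole order the Dixon-Souriau equations were obtained from a particle localized in five dimensions \cite{CLM,CMM}, while their derivation from the new expansion was left in \cite{CLM} as an expectation.

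The first problem is to carry out that expansion. In four dimensions, all orders are known for gravity and electromagnetism from Dixon's work \cite{Dixon}; see \cite{Harte} and, for the most recent form of the gravitational theory, \cite{SL}. In Yang-Mills fields the monopole and pole-dipole equations are classical \cite{Wong,DH}. In Section 2 we transfer Dixon's method to the bundle and obtain all orders for any metric (\ref{metric}).

The second problem is whether an unbounded $q/m$ is compatible with the 5D Einstein equations and reasonable matter. The dominant energy condition restores $|q|\le m$, by Witten's spinor argument \cite{GP,BCH}. The weaker null energy condition is known to give positivity of the mass without extra dimensions \cite{PSW,CG}. In Section 3 we find the optimal inequality that it imposes in the KK case. To our knowledge this inequality is new.

\paragraph{Reduction of the matter tensor}
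An invariant vector field is a pair $\zeta=(\xi^\mu,\lambda^a)$, where $\xi$ is its projection and $\lambda=\omega(\zeta)$. An invariant symmetric tensor is a triple $\hh=(h_{\mu\nu},\alpha^a_\mu,\psi_{ab})$, which stands for $h+2\phi_{ab}\omega^a\alpha^b+\psi_{ab}\omega^a\omega^b$. The Lie derivative $K\zeta\equiv\mathcal{L}_\zeta J$ has components
\beq
h_{\mu\nu}=2\nabla_{(\mu}\xi_{\nu)},\quad
\alpha^a_\mu=D_\mu\lambda^a+\xi^\nu F^a_{\nu\mu},\quad
\psi_{ab}=\xi^\mu D_\mu\phi_{ab}+2\lambda^cC^d_{c(a}\phi_{b)d}.
\label{K}
\eeq
Let $\T^{AB}$ be a smooth symmetric tensor with $\nabla_A\T^{AB}=0$. Integration over the fibres defines 4D fields $T$, $j$, $\theta$ through
\beq
\langle\T,\hh\rangle\equiv\frac12\int\T^{AB}\hh_{AB}\,d{\rm vol}_J
=\int\Big(\frac12T^{\mu\nu}h_{\mu\nu}+j^\mu_a\alpha^a_\mu+\frac12\theta^{ab}\psi_{ab}\Big)\sqrt{-g}\,d^4x .
\label{pair}
\eeq
Following Souriau \cite{Souriau}, we use conservation in the form
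\beq
\langle\T,K\zeta\rangle=0\qquad\mbox{for every invariant $\zeta$ of compact support.}
\label{cons}
\eeq
Only the test fields are invariant here. The cylindricity of the matter tensor, which is assumed in \cite{CLM,LM}, is therefore not needed.

\section{Spinning bodies at all multipole orders}

Let $z(s)$ be a 4D world line with tangent $u^\mu$. Let $\Sigma_s$ be spanned by the geodesics that leave $z(s)$ orthogonally to a given timelike vector. We assume that the body lies inside a tube in which the $\Sigma_s$ are the level sets $\tau=s$ of a smooth function with $d\tau\ne0$. Each section of the tube is taken to be star-shaped about $z(s)$ and relatively compact in a convex normal neighbourhood.

\paragraph{Transport along the world line}
We call $\kappa_z(\zeta)=(\xi_\mu,\Lambda_{\mu\nu},\lambda^a)$, with $\Lambda_{\mu\nu}=\nabla_{[\mu}\xi_{\nu]}$, the data of $\zeta$ at $z$. The Ricci and cyclic identities give, for $h$ as in (\ref{K}),
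\beq
\nabla_\rho\Lambda_{\mu\nu}+R_{\mu\nu\rho\sigma}\xi^\sigma=\nabla_{[\mu}h_{\nu]\rho}.
\label{ricci}
\eeq
With a dot for the covariant derivative along $z(s)$, we define
\begin{align*}
\DD\kappa&=\big(\dot\xi_\nu-u^\mu\Lambda_{\mu\nu},\ \ \dot\Lambda_{\mu\nu}+R_{\mu\nu\rho\sigma}u^\rho\xi^\sigma,\ \ \dot\lambda^a+F^a_{\nu\mu}\xi^\nu u^\mu\big),\\
c(\hh)&=\big(\tfrac12u^\mu h_{\mu\nu},\ \ u^\rho\nabla_{[\mu}h_{\nu]\rho},\ \ u^\mu\alpha^a_\mu\big).
\end{align*}
Then (\ref{K}) and (\ref{ricci}) yield, for every $\zeta$,
\beq
\DD\kappa(\zeta)=c(K\zeta).
\label{transport}
\eeq

\paragraph{Radial gauge}
Let $X^\mu$ be normal coordinates at $z$. We say that $\hh$ is radial if $X^\mu h_{\mu\nu}=0$ and $X^\mu\alpha^a_\mu=0$. By differentiating these conditions one finds that $h$, $\nabla h$ and $\alpha$ vanish at $z$, so that $c(\hh)=0$ there.

On the geodesic $\exp_z(tX)$, with tangent $V$, put
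\[
\Gamma_\nu[h]=V^\mu V^\rho\big(\nabla_\mu h_{\nu\rho}-\tfrac12\nabla_\nu h_{\mu\rho}\big).
\]
With $w_\nu=X^\mu h_{\mu\nu}$, its value at $t=1$ is $X\!\cdot\!\d\,w_\nu-\frac12\d_\nu(X\!\cdot\! w)$. Thus $w=0$ implies $\Gamma[h]=0$. Conversely, let $\Gamma[h]=0$ and $h(z)=0$. Contraction with $X^\nu$ shows that $X\!\cdot\! w$ is homogeneous of degree two, and since it is $O(|X|^3)$ it vanishes. Then $X\!\cdot\!\d\, w=0$, and so $w=0$.

By (\ref{ricci}), a field $\zeta$ therefore has data $\kappa$ and makes $\hh-K\zeta$ radial if and only if it solves, along each such geodesic,
\beq
\xi''_\nu+R_{\mu\nu\rho\sigma}V^\mu V^\rho\xi^\sigma=\Gamma_\nu[h],\qquad
\lambda'^a+F^a_{\nu\mu}\xi^\nu V^\mu=\alpha^a_\mu V^\mu ,
\label{ode}
\eeq
with $\xi(0)$, $\lambda(0)$ given by $\kappa$ and $\xi'_\nu(0)=V^\mu(\Lambda_{\mu\nu}+\frac12h_{\mu\nu})$. This linear problem has a unique solution, smooth in $(z,X)$ and compatible with rescalings of $X$. We call the resulting field $\Xi_z[\kappa]$ when $\hh=0$, and $W_z[\hh]$ when $\kappa=0$. The tensor $\Pi_z\hh=\hh-KW_z[\hh]$ is radial, and uniqueness gives
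\beq
\zeta=\Xi_z[\kappa_z(\zeta)]+W_z[K\zeta].
\label{homotopy}
\eeq
Suppose that $\hh=O(|X|^k)$ at $z$, with $k\geq1$, and that $z'$ and $x$ are within a coordinate distance $\epsilon$ of $z$. On the geodesic from $z'$ to $x$ we have $V=O(\epsilon)$, so the sources and initial values in (\ref{ode}) are $O(\epsilon^{k+1})$. Hence
\beq
W_{z'}[\hh](x)=O(\epsilon^{k+1}),
\label{order}
\eeq
and, by smoothness, its first derivatives in $x$ and $z'$ are $O(\epsilon^k)$.

\paragraph{Exact equations}
We abbreviate the subscript $z(s)$ to $s$ and split (\ref{pair}) as $\int ds\,\langle\T,\hh\rangle_s$, where the integrand is an integral over $\Sigma_s$ with measure $d\Sigma=\sqrt{-g}\,d^4x/d\tau$. The flux of a vector field is
\[
\Phi_s(\zeta)=\langle\T,2\,d\tau\,\zeta^\flat\rangle_s=\int_{\Sigma_s}(T^{\mu\nu}\xi_\nu+j^\mu_a\lambda^a)\,\d_\mu\tau\,d\Sigma .
\]
Momentum, spin and charge, and a functional $\MM_s$ which collects the remaining structure, are defined by
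\begin{align}
\PP_s(\kappa)&=\Phi_s(\Xi_s[\kappa])=p^\mu\xi_\mu+\tfrac12S^{\mu\nu}\Lambda_{\mu\nu}+q_a\lambda^a,\\
\MM_s(\hh)&=\langle\T,\hh\rangle_s-\Phi_s(\dot W_s[\hh]).
\label{M}
\end{align}
Here $\dot W_s[\hh]$ is the derivative with respect to the base point $z(s)$, at fixed $\hh$ and $x$.

Given $\hh$ of compact support, we apply (\ref{cons}) to the field $Y(x)=W_{\tau(x)}[\hh](x)$, cut off outside the body. On $\Sigma_s$ we have $KY=KW_s[\hh]+2\,d\tau\,\dot W_s[\hh]^\flat$, and therefore
\beq
\langle\T,\hh\rangle=\langle\T,\hh-KY\rangle=\int ds\,\Big[\langle\T,\Pi_s\hh\rangle_s-\Phi_s(\dot W_s[\hh])\Big].
\label{step}
\eeq
Fix $s$ and put $\zeta_0=W_s[\hh]$, so that $\hh=\Pi_s\hh+K\zeta_0$. By (\ref{homotopy}), $W_{s'}[K\zeta_0]=\zeta_0-\Xi_{s'}[\kappa_{s'}(\zeta_0)]$. The data of $\zeta_0$ vanish at $s'=s$. Their derivative there is thus $\DD\kappa(\zeta_0)=c(K\zeta_0)=c(\hh)$, because $\Pi_s\hh$ is radial. It follows that $\dot W_s[\hh]=\dot W_s[\Pi_s\hh]-\Xi_s[c(\hh)]$, and (\ref{step}) becomes
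\beq
\langle\T,\hh\rangle=\int ds\,\Big[\PP_s(c(\hh))+\MM_s(\Pi_s\hh)\Big].
\label{skeleton}
\eeq
For $\hh=K\zeta$ the left side vanishes. By (\ref{transport}) and (\ref{homotopy}) we get
\beq
\int ds\,\Big[\PP_s(\DD\kappa)+\MM_s(K\Xi_s[\kappa])\Big]=0 .
\label{var}
\eeq
The data $\kappa(s)$ are arbitrary functions of compact support, since the symmetric part of $\nabla\xi$ can be adjusted to match $\dot\xi$. We write
\[
\MM_s(K\Xi_s[\kappa])=f_\mu\xi^\mu+\tfrac12L^{\mu\nu}\Lambda_{\mu\nu}+n_a\lambda^a
\]
and integrate (\ref{var}) by parts. The outcome is the exact system
\beq
\left\{\begin{array}{l}
\dot p_\mu=-\frac12R_{\mu\nu\rho\sigma}u^\nu S^{\rho\sigma}+q_aF^a_{\mu\nu}u^\nu+f_\mu\\[1mm]
\dot S^{\mu\nu}=p^\mu u^\nu-p^\nu u^\mu+L^{\mu\nu}\\[1mm]
\dot q_a=n_a .
\end{array}\right.
\label{system}
\eeq

\paragraph{Multipole expansion}
Let a frame consist of a point $z$, an orthonormal basis at $z$ and a point of the fibre over $z$. Lifting the geodesics from $z$ horizontally, each frame gives a chart of the bundle in which $g_{\mu\nu}X^\nu=\eta_{\mu\nu}X^\nu$ and $A^a_\mu X^\mu=0$. The partial derivatives $g_{\mu\nu,\bar\rho}$, $A^a_{\mu,\bar\rho}$, $\phi_{ab,\bar\rho}$ at $X=0$, with $\bar\rho=\rho_1\dots\rho_k$, are the frame components of gauge-covariant tensors.

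Now move the frame with velocity $\kappa$. The point with fixed coordinates moves along an invariant field $\zeta$ with data $\kappa$, and $K\zeta$ is the variation of the components $(g,A,\phi)$. This variation is radial, because all the charts obey the same gauge conditions. Hence $\zeta=\Xi_z[\kappa]$. The Taylor coefficients of $K\Xi_z[\kappa]$ are therefore the variations $\delta_\kappa$ of the above frame components. For any such tensor $Z$, $\delta_\kappa Z$ is $\xi^\mu D_\mu Z$ plus one term for each index, according to the pattern
\[
\delta_\kappa Z^a_{\mu b}=\xi^\nu D_\nu Z^a_{\mu b}+\Lambda_\mu{}^\nu Z^a_{\nu b}+\lambda^cC^d_{cb}Z^a_{\mu d}-\lambda^cC^a_{cd}Z^d_{\mu b}.
\]
The moments $I$, $Q$, $\Theta$ of the body are defined by the values of (\ref{M}) on fields that are polynomial in the chart:
\beq
\MM_s(\hh)=\sum_k\frac1{k!}\Big[\tfrac12I^{\bar\rho\mu\nu}\d_{\bar\rho}h_{\mu\nu}+Q_a^{\bar\rho\mu}\d_{\bar\rho}\alpha^a_\mu+\tfrac12\Theta^{\bar\rho ab}\d_{\bar\rho}\psi_{ab}\Big]_{X=0}.
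\label{moments}
\eeq
We split $K\Xi_s[\kappa]$ into its Taylor polynomial of degree $N$ and a rest. Both the rest and, by (\ref{order}), its image under $\dot W_s$ are $O(|X|^{N+1})$. Let $\ell$ be the largest value of $|X|$ on the section of the body, and let $\|\T\|_s=\int_{\Sigma_s}(|T|+|j|+|\theta|)\,d\Sigma$. We arrive at the first result.

{\it Every conserved matter tensor supported in the tube obeys (\ref{system}), where for each $N$}
\begin{multline}
f_\mu\xi^\mu+\tfrac12L^{\mu\nu}\Lambda_{\mu\nu}+n_a\lambda^a\\
=\sum_{k=0}^N\frac1{k!}\Big[\tfrac12I^{\bar\rho\mu\nu}\delta_\kappa g_{\mu\nu,\bar\rho}+Q_a^{\bar\rho\mu}\delta_\kappa A^a_{\mu,\bar\rho}+\tfrac12\Theta^{\bar\rho ab}\delta_\kappa\phi_{ab,\bar\rho}\Big]+\mathcal{R}_N,
\label{series}
\end{multline}
{\it with $|\mathcal{R}_N|\le C_N\,|\kappa|\,\ell^{N+1}\|\T\|_s$. The constant depends on the background and on the sliced tube near $\Sigma_s$, but not on the body.}

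Conservation imposes no further equation. Indeed, take any smooth $p$, $S$, $q$ and moments up to order $N$, and define $\T$ by (\ref{skeleton}) and (\ref{moments}). By (\ref{order}) this involves finitely many derivatives of $\hh$ on the world line. Averaging test tensors over the group extends it to a distribution on the bundle. The average commutes with $K$, so this distribution is conserved exactly when (\ref{var}) holds. Thus {\it every solution of the truncated system comes from an exactly conserved distributional matter tensor}. As in four dimensions, the world line must be fixed by a centre-of-mass condition and the moments by a model of the matter.

\paragraph{The pole-dipole case}
We have $g_{\mu\nu,\rho}=0$, $A^a_\mu(0)=0$, $A^a_{\mu,\rho}=\frac12F^a_{\rho\mu}$ and $\phi_{ab,\rho}=D_\rho\phi_{ab}$. With $M_a^{\mu\nu}=Q_a^{[\mu\nu]}$, the case $N=1$ of (\ref{series}) reads
\begin{align*}
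f_\mu&=\tfrac12M_a^{\nu\rho}D_\mu F^a_{\nu\rho}+\tfrac12\Theta^{ab}D_\mu\phi_{ab}+\tfrac12\Theta^{\nu ab}D_\mu D_\nu\phi_{ab},\\
L^{\mu\nu}&=F^{a\mu}{}_\rho M_a^{\rho\nu}-F^{a\nu}{}_\rho M_a^{\rho\mu}+\tfrac12\big(\Theta^{\mu ab}D^\nu-\Theta^{\nu ab}D^\mu\big)\phi_{ab},\\
n_c&=-\tfrac12C^a_{cb}M_a^{\mu\nu}F^b_{\mu\nu}+C^d_{ca}\big(\Theta^{ab}\phi_{db}+\Theta^{\mu ab}D_\mu\phi_{db}\big).
\end{align*}
For the group $U(1)$ and constant $\phi$, (\ref{system}) is then the Dixon-Souriau system. This confirms the expectation of \cite{CLM}. Moreover, the electromagnetic moment $M^{\mu\nu}$, which there is determined by the 5D spin and velocity, is now independent of them, and $q/m$ is free.

\section{Self-gravitating bodies in a 5D space-time}

We now ask how much of this freedom survives when the body is the source of the geometry. By a regular body we mean a smooth Lorentzian metric on $\mathbb{R}_t\times\mathbb{R}^3_x\times S^1_y$ such that: i) it is independent of $t$, or periodic in $t$, and the slices of constant $t$ are spacelike; ii) it is null geodesically complete; iii) for $r=|x|\to\infty$ and some $0<\delta\le1$,
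\beq
J_{AB}=\eta_{AB}+\frac{H_{AB}}r+O(r^{-1-\delta}),\qquad
H_{AB}=4G\Big(\E_{AB}-\frac13\eta_{AB}\,\E^C{}_C\Big),
\label{asym}
\eeq
uniformly in $t$ and $y$, the first derivatives of the error being $O(r^{-2-\delta})$. The constant symmetric tensor $\E$ has only the components
\[
\E^{00}=m,\qquad \E^{05}=q,\qquad \E^{55}=\Theta .
\]
This is the far field of a source at rest, with mass $m$, momentum $q$ along the circle and integrated tension $-\Theta$ \cite{HO,KRT}. The metric may depend on $y$, and the body may rotate and have strong fields.

The matter tensor is given by all the 5D Einstein equations, so it includes any stress that acts on the size of the circle. We impose the null energy condition, $R_{AB}k^Ak^B\ge0$ for null $k$, and we shall deduce that
\beq
m-2qv+\Theta v^2\ge0\qquad\mbox{for all }|v|\le1 .
\label{cone}
\eeq

The idea of turning a time advance into a null line, {\it i.e.} an inextendible achronal null geodesic, is due to Penrose, Sorkin and Woolgar \cite{PSW}; see also \cite{CG}. We use Galloway's null splitting theorem \cite{Galloway}: {\it in a null geodesically complete space-time obeying the null energy condition, every null line lies in a smooth, closed, achronal, totally geodesic null hypersurface.} In the KK case this alone gives no contradiction, since such hypersurfaces exist for a wave running along the unwrapped fifth dimension. We need a line that escapes to infinity in $x$.

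Suppose that (\ref{cone}) fails. By continuity it fails for some $|v|<1$. We put
\[
w=\sqrt{1-v^2},\qquad k=\d_t+w\,\d_1+v\,\d_y,\qquad U=t-wx^1-vy .
\]
Then $H(k,k)=4G(m-2qv+\Theta v^2)=-2wb$, with $b>0$. We pass to the universal cover $y\in\mathbb{R}$ and write $z=(x,y)$. By i) and iii), $|dz/dt|$ is uniformly bounded on causal curves, so the cover is globally hyperbolic.

\paragraph{Time advance}
First we bound the advance that can be gained in the region $r\ge\rho$. Let $\sigma=\max(\rho,|x^1|)$, so that $\sigma\le r$ there, and let $\chi(x^1)$ satisfy $\chi'=b/\sigma+C\sigma^{-1-\delta}$. From (\ref{asym}),
\[
J^{AB}\d_A(U+\chi)\,\d_B(U+\chi)=-2w\chi'+\frac{2wb}{r}+O\Big(\chi'^2+\frac{\chi'}r+r^{-1-\delta}\Big)\le(C_1-2wC)\,\sigma^{-1-\delta}.
\]
The constant $C_1$ does not depend on $C$ or $\rho$ once $\rho$ is large and $\rho^\delta\ge C$. We fix $C>C_1/2w$ and then a large $\rho_0$. For $\rho\geq\rho_0$, the function $U+\chi$ increases along future causal curves in $r\ge\rho$. Any such curve going from $x^1=-R$ to $x^1=R>\rho$ has
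\beq
\Delta U\ge-2b\log(R/\rho)-C_2 ,
\label{lower}
\eeq
with $C_2$ independent of $R$ and $\rho$.

Next we exhibit a fast curve $\gamma$, parametrized by $x^1$:
\[
x^2=\rho_0,\quad x^3=0,\quad y=\frac{v}{w}\,x^1,\quad t=\frac{x^1}{w}+U(x^1),\qquad U'=-\frac br+Cr^{-1-\delta}.
\]
Its tangent is proportional to $k+wU'\d_t$, whose squared norm is $-2wCr^{-1-\delta}+O(r^{-1-\delta})$, with an error constant that is again independent of $C$. So $\gamma$ is timelike if $C$ and $\rho_0$ were taken large enough. Between $\gamma(-R)$ and $\gamma(R)$,
\beq
\Delta U\le-2b\log R+C_3 .
\label{upper}
\eeq

On the line of constant $z$ through $\gamma(R)$, take the earliest point in the causal future of $\gamma(-R)$. It exists by global hyperbolicity, and it is not in the chronological future, which is open. It is therefore joined to $\gamma(-R)$ by an achronal null geodesic segment $\gamma_R$, which also obeys (\ref{upper}). Choose $\rho$ with $2b\log\rho>C_2+C_3$. Then (\ref{lower}) and (\ref{upper}) are incompatible, so $\gamma_R$ enters $r<\rho$ for every $R>\rho$.

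\paragraph{An escaping null line}
Consider the part of $\gamma_R$ before its first arrival at $r=\rho$. For large $R$ it lasts a time at most $2R/w$, by (\ref{upper}), and it covers an $x$-distance at least $R-\rho$. At some point it thus has $e_R\cdot dx/dt\ge w/3$, for a unit vector $e_R$ of $\mathbb{R}^3$.

The geodesic equation gives $|d^2z/dt^2|\le C_4/r^2$. On any interval of this part where $e_R\cdot dx/dt\ge w/4$, the velocity changes by at most
\[
C_4\int\frac{dt}{r^2}\le\frac{4C_4}{w}\int_{-\infty}^{\infty}\frac{dl}{\max(\rho,|l|)^2}=\frac{16\,C_4}{w\rho}.
\]
We take $\rho$ so large that this is less than $w/12$. By continuity, $e_R\cdot dx/dt\ge w/4$ then holds on the whole part.

The periodicity in $t$ and $y$ lets us translate the arrival points into a fixed compact set. Along a sequence $R\to\infty$ these points, the velocities there and the vectors $e_R$ converge. The end points recede to $t=\pm\infty$, since they have $r\ge R$. The segments thus converge to an inextendible null geodesic $\gamma_\infty$, which is achronal because the chronological relation is open. On its past half
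\beq
e_\infty\cdot dx/dt\ge w/4 .
\label{escape}
\eeq
In particular, on that half $r\to\infty$ and $|y|/r$ is bounded.

\paragraph{Rigidity at infinity}
By Galloway's theorem $\gamma_\infty$ lies in a closed, achronal, totally geodesic null hypersurface $\mathcal{N}$. For large $r$ the vector $\d_t$ is timelike, so the projection of $\mathcal{N}$ to $z$-space is injective and open there. Its image is also closed in that region, because $\mathcal{N}$ is closed and achronality gives $|\Delta t|\le2|\Delta z|$ for nearby values of $z$. The region is connected and is met by $\gamma_\infty$. Hence $\mathcal{N}$ is a smooth graph $t=f(z)$ over all of it, with bounded gradient.

Let $i,j,l$ run over $1,2,3,5$ and put $X_i=\d_i+(\d_if)\,\d_t$. The vanishing of the second fundamental form means that
\beq
\d_i\d_jf=-\Gamma^A_{BC}\,\d_A(t-f)\,X_i^BX_j^C .
\label{hess}
\eeq
The right side is $O(r^{-2})$. We integrate it along rays of $\mathbb{R}^3$, along arcs of large spheres and along $y$. This gives a single constant vector $\nu$ such that $\d_if=\nu_i+O(1/r)$ wherever $|y|/r$ is bounded. The generators of $\mathcal{N}$ tend to $\hat k=(1,\nu)$, which is null for $\eta$. Since $\gamma_\infty$ is a generator, (\ref{escape}) shows that the $\mathbb{R}^3$-part $\nu_x$ of $\nu$ is not zero.

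Let $\hat X_i=\d_i+\nu_i\d_t$, $c_i=H(\hat k,\hat X_i)$ and $B_{ij}=H(\hat X_i,\hat X_j)$. Inserting (\ref{asym}) into (\ref{hess}) we find
\[
\d_i\d_jf=\tfrac12\big(c_i\d_j+c_j\d_i-B_{ij}\,\nu\!\cdot\!\d\big)\frac1r+O(r^{-2-\delta}).
\]
The leading term is the limit, locally uniform on $x\ne0$, of the Hessians of $f(az)$ as $a\to\infty$. Its curl must therefore vanish:
\[
\Big[\d_i(c_j\d_l-c_l\d_j)-(\nu\!\cdot\!\d)(B_{ij}\d_l-B_{il}\d_j)\Big]\frac1r=0 .
\]
A homogeneous second-order operator with constant coefficients on $\mathbb{R}^3$ annihilates $1/r$ only if it is a multiple of the Laplacian. So, for every complex vector $\pi\neq0$ with $\pi_5=0$ and $\pi\cdot\pi=0$,
\[
\pi_i\,(c_j\pi_l-c_l\pi_j)=(\nu\cdot\pi)\,(B_{ij}\pi_l-B_{il}\pi_j).
\]
A real vector proportional to such a $\pi$ has zero square and thus vanishes. Choosing $\pi$ with $\nu\cdot\pi=0$ we get $c=0$. Choosing $\pi$ with $\nu\cdot\pi\neq0$, which is possible because $\nu_x\ne0$, we then get $B=0$.

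Hence $H$ vanishes on the hyperplane $\hat k^\perp$ spanned by the $\hat X_i$. This hyperplane contains a unit vector of $\mathbb{R}^3$, on which $H$ takes the value $-\frac43G\,\E^C{}_C$. So the trace is zero and $H=4G\E$, whose kernel contains $\mathbb{R}^3$. Since $\nu_x\ne0$, the spaces $\mathbb{R}^3$ and $\hat k^\perp$ together span all five dimensions. Thus $H=0$, which contradicts $b>0$. This proves (\ref{cone}).

\paragraph{Bodies with prescribed charges}
Conversely, let (\ref{cone}) hold strictly on $|v|\le1$, and let $\mathbf{S}$, $\boldsymbol{\mu}$ be any two vectors of $\mathbb{R}^3$. Consider the smooth stationary metric
\beq
J=\eta+H\,\Psi+4G\,(\mathbf{S}\times\nabla\Psi)\cdot dx\,dt-2\,(\boldsymbol{\mu}\times\nabla\Psi)\cdot dx\,dy,\qquad
\Psi=\frac{2}{\pi r}\arctan\frac r\ell .
\label{example}
\eeq
It obeys (\ref{asym}) with exactly the given $m$, $q$, $\Theta$. Its last two terms approach the dipole fields of a spin $\mathbf{S}$ and of a magnetic moment $\boldsymbol{\mu}$.

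We measure lengths in units of $\ell$ and put $\epsilon=1/\ell$, $\hat r=r/\ell$. Then $\Psi=\epsilon\hat\Psi(\hat r)$, where $\Delta\hat\Psi=-\frac4\pi(1+\hat r^2)^{-2}$ and the $n$-th derivatives of $\hat\Psi$ are $O((1+\hat r)^{-1-n})$. The perturbation $H\Psi$ is in harmonic gauge, because $\E$ has no components along $\mathbb{R}^3$. The dipole terms are of order $\epsilon^2$ and carry one more derivative. The Einstein tensor in these units is therefore
\[
\frac{8G\epsilon}{\pi\,(1+\hat r^2)^2}\,\Big(\E_{AB}+O(\epsilon)\Big),
\]
uniformly in space, since the non-linear terms and the dipole terms both contribute $O(\epsilon^2(1+\hat r)^{-4})$.

A causal vector with unit time component has fifth component $|v|\le1+O(\epsilon)$, and on it $\E$ takes the value $m-2qv+\Theta v^2$. For large $\ell$ the Einstein tensor is thus positive on all causal vectors, so the weak and null energy conditions hold. The slices are spacelike. Along a null geodesic with affine parameter $s$, the conserved Killing energy is uniformly comparable with $dt/ds$, which gives ii). We have obtained the second result.

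{\it Every regular body obeying the null energy condition satisfies (\ref{cone}). Every triple $(m,q,\Theta)$ satisfying (\ref{cone}) strictly belongs to a stationary, $y$-independent regular body obeying the weak energy condition, with any prescribed spin and magnetic moment.}

The matter in (\ref{example}) is defined by the Einstein equations, and we do not supply a Lagrangian for it. Black holes are outside our hypotheses. Some condition on the topology is necessary: the product of a time line and the Euclidean Schwarzschild solution is a complete vacuum with $m>0$, $q=0$, $\Theta=-2m$, and its circle cannot be unwrapped.

\subsection{The charge-mass ratio}

Inequality (\ref{cone}) gives $m\ge0$, and $q=0$ if $m=0$. For $m>0$ it says that $\Theta\ge\sup_{a\ge1}(2|q|a-ma^2)$, that is,
\beq
\Theta\ \ge\ \left\{\begin{array}{ll}2|q|-m&\quad\mbox{if }|q|\le m,\\[1mm] q^2/m&\quad\mbox{if }|q|\ge m.\end{array}\right.
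\label{theta}
\eeq
Every value of $q/m$ is allowed, provided that $\Theta$ is large enough. The absence of a bound, found in \cite{CLM} for a test monopole, thus extends to complete, spinning, self-gravitating solutions with positive energy density.

However, $\Theta$ can be measured from far away. By (\ref{asym}),
\[
J_{55}=1+\frac{4G}{3r}\,(m+2\Theta)+O(r^{-1-\delta}),
\]
so a body with $|q|\ge m$ has a scalar charge $m+2\Theta\ge m+2q^2/m$. The leading interaction energy of two distant copies of a body, due to the 5D metric, is
\[
-\frac{\E^{AB}H_{AB}}{2r}=-\frac{G}{3r}\Big[(m-\Theta)^2+3\,(m+\Theta-2q)(m+\Theta+2q)\Big].
\]
By (\ref{cone}) at $v=\pm1$ this is never positive, and it vanishes only for $m=\Theta=|q|$. The gravitational and scalar attractions always at least balance the Coulomb repulsion. This property is known for static spherically symmetric black holes \cite{Heid}; here it holds for regular bodies of any shape and spin, made of any matter that obeys the null energy condition.

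Finally, let $J_{55}$ be constant as in \cite{CLM}, or merely let the scalar charge vanish. Then $\Theta=-m/2$, and (\ref{cone}) becomes
\beq
|q|\le\frac m4,\qquad\mbox{that is,}\qquad\frac{e^2}{4Gm^2}\le\frac1{16}.
\eeq
The constant is optimal, since (\ref{example}) has $J_{55}=1$ identically when $\Theta=-m/2$. This bound on $q/m$ is four times stronger than the geodesic one. The electron has $e^2/4Gm^2\sim10^{42}$, so any regular 5D model of it without a long-range scalar field must violate the null energy condition.

\end{document}
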